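\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\title{The sharp radius estimate for stable CMC hypersurfaces\\
in three- and four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazet proved that every point of a stable surface of constant mean curvature $H>0$ in $\R^3$ lies within intrinsic distance $\pi/(2H)$ of the boundary, with equality only for a hemisphere. We prove the same theorem for hypersurfaces of $\R^4$. We also replace the constant curvature of the ambient space by a lower curvature bound. The sharp bound $\pi/(2\sqrt{H^2+\kappa})$ holds, with rigidity, in every three-manifold with $\Ric\ge2\kappa$, and in every four-manifold with $\sec\ge\kappa$ provided $3H^2+4\kappa\ge0$. A consequence is a sharp diameter theorem for closed CMC hypersurfaces of index one.
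\end{abstract}

\section{Introduction}

Let $\Sigma^n$ be a connected two-sided hypersurface immersed in a Riemannian manifold $M^{n+1}$, with induced metric $g$, unit normal $\nu$ and second fundamental form $A$. We allow $\Sigma$ to have a smooth boundary, and we assume that it is complete for its intrinsic distance $d$ (for example, compact). We put $d(p,\emptyset)=\infty$. The mean curvature $H=\frac1n\tr A$ is assumed constant. Write
\[
\Phi=A-Hg,\qquad V=|A|^2+\Ric_M(\nu,\nu),\qquad
I(\eta)=\int_\Sigma\bigl(|\nabla\eta|^2-V\eta^2\bigr).
\]
As in \cite{Ma}, $\Sigma$ is \emph{stable} if $I(\eta)\ge0$ for every compactly supported Lipschitz function $\eta$ vanishing on $\partial\Sigma$. We denote by $\lambda_1(\Omega)$ the first Dirichlet eigenvalue of $-\Delta-V$ on a domain $\Omega$.

\subsection*{Results}

Our assumption on $M$ is that, for some $\kappa\in\R$,
\begin{equation}\label{amb}
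\sec_M(v,e_1)+\sec_M(v,e_2)\ge2\kappa
\quad\text{for all orthonormal }v,e_1,e_2 .
\end{equation}
This holds if $\sec_M\ge\kappa$. When $\dim M=3$ it says exactly that $\Ric_M\ge2\kappa$. We also assume
\begin{equation}\label{range}
n\in\{2,3\},\qquad H^2+\kappa>0,\qquad
\text{and}\quad 3H^2+4\kappa\ge0\ \text{ if }n=3 .
\end{equation}
The last condition is automatic when $\kappa\ge0$. Set
\[
R=\frac{\pi}{2\sqrt{H^2+\kappa}} .
\]

\begin{thm}\label{main}
Assume \eqref{amb} and \eqref{range}. If $\Sigma$ is stable, then
\[
d(p,\partial\Sigma)\le R\qquad\text{for every }p\in\Sigma .
\]
If equality holds at some point, then $\Sigma$ is totally umbilic, $\Ric_M(\nu,\nu)=n\kappa$ along $\Sigma$, and $\Sigma$ is isometric to a closed hemisphere of curvature $H^2+\kappa$.
\end{thm}

In particular, a stable hypersurface of $\R^4$ with constant mean curvature $H>0$ satisfies $d(p,\partial\Sigma)\le\pi/(2H)$, with equality only for a hemisphere of radius $1/H$. Geodesic hemispheres in space forms attain the bound for every admissible $(n,H,\kappa)$.

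Theorem~\ref{main} follows from an eigenvalue comparison that does not assume stability.

\begin{thm}\label{eig}
Assume \eqref{amb} and \eqref{range}. Suppose $d(p,\partial\Sigma)\ge R$, and let $B$ be the open intrinsic ball of radius $R$ about $p$. Then $\lambda_1(B)\le0$. If $\lambda_1(B)=0$, then $\Phi=0$ and $\Ric_M(\nu,\nu)=n\kappa$ on $B$, and $B$ is isometric to an open hemisphere of curvature $H^2+\kappa$ with pole $p$.
\end{thm}

\begin{cor}\label{index}
Assume \eqref{amb} and \eqref{range}. If $\Sigma$ is closed and $I$ has index $k$, then
\[
\diam\Sigma\le\frac{k\pi}{\sqrt{H^2+\kappa}} .
\]
If $k=1$ and equality holds, then $\Sigma$ is totally umbilic and isometric to the round sphere of curvature $H^2+\kappa$.
\end{cor}

The case $k=1$ includes all closed $\Sigma$ that are stable for volume-preserving variations. It also shows that a closed two-sided minimal surface of index one in a three-manifold with $\Ric\ge2$ has intrinsic diameter at most $\pi$.

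\subsection*{Previous results and what is new}

Ros and Rosenberg \cite{RR} proved the bound $\pi/H$ in $\R^3$. Mazet \cite{Ma} proved Theorem~\ref{main} when $n=2$ and $M$ is a space form. His proof uses the Gauss--Bonnet formula and the upper bound $K\le H^2+\kappa$ for the Gauss curvature. The first is specific to surfaces, and the second fails under a lower ambient curvature bound alone.

In general ambient manifolds, radius estimates with larger constants are due to Rosenberg \cite{Ro} for $n=2$, and to Elbert--Nelli--Rosenberg \cite{ENR} and X.~Cheng \cite{XC} for $n=3,4$; see also Tinaglia--Zhou \cite{TZ}. The recent papers \cite{CHL,Mi,Wa} exclude complete noncompact examples in dimensions up to $n=6$, which is a different question from that of the optimal radius.

The best constants I know how to obtain from earlier work come from the weighted Bonnet--Myers argument of Shen and Ye \cite{SY1,SY2}; see also \cite[\S2]{ALS}. One applies it to curves minimizing $\int u^\gamma\,ds$, where $u$ is a positive Jacobi function. Under \eqref{amb} it gives
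\[
d(p,\partial\Sigma)\le\frac{4\sqrt2\,\pi}{9\sqrt{H^2+\kappa}}
\quad(n=2,\ \gamma=\tfrac74),\qquad
d(p,\partial\Sigma)\le\frac{4\pi}{\sqrt{63H^2+64\kappa}}
\quad(n=3,\ \gamma=2).
\]
These bounds are not used below. The second corresponds to Deng's threshold $H^2>64/63$ in $\mathbb H^4$ \cite{De}. It equals $R$ when $H=0$, so I claim no novelty for the inequality when $n=3$ and $H=0$. For $H\ne0$ it is strictly larger than $R$. In $\R^4$ it is about $0.504\,\pi/H$, which is close to optimal but cannot identify the extremal hypersurfaces.

To my knowledge, the following are new.
\begin{itemize}
\item The sharp estimate and its rigidity for $n=3$ and $H\neq0$. This is new already in $\R^4$, $\mathbb S^4$ and $\mathbb H^4$.
\item The sharp estimate and its rigidity for $n=2$ under a lower Ricci bound only.
\end{itemize}

Some extra restriction on $H$ is necessary when $n=3$ and $\kappa<0$. Gaia, Mazzeo and Miranda \cite{GMM} constructed complete stable hypersurfaces without boundary in $\mathbb H^4$ for all $H$ near $1$, including $H>1$. So Mazet's theorem does not extend to $\mathbb H^4$ on the whole range $H^2>1$. Our condition there is $H^2\ge4/3$. I do not claim that this threshold is optimal, and I make no claim for $n\ge4$.

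\subsection*{Method}

The Ricci curvature of $\Sigma$ contains the term $(n-2)H\Phi$, which is linear in $\Phi$, while $V$ gains only the quadratic term $|\Phi|^2$. For $n=3$ and $H\neq0$, estimating the linear term pointwise therefore loses the sharp constant. We instead write it as a divergence plus quadratic errors, using the Codazzi equation.

To do so we solve $\Delta f=-3\cot\rho\,|\nabla f|$, where $\rho$ is close to the distance from $p$. This is the spacetime harmonic equation, used by Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} to prove the Bonnet--Myers theorem. We then test stability with both $f$ and $Q=\cot\rho\,|\nabla f|$. On the hemisphere both functions equal $\cos\rho$. Using the two together produces the positive terms $(Q-f)^2$ and $|\nabla(Q-f)|^2$ needed to absorb the errors. The combination of Bochner's formula with stability goes back to Schoen and Yau \cite{ScY}. The identity $\dv\Phi=0$ in space forms is also used, with Green functions, in \cite{Wa}.

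\section{A comparison lemma and the case of surfaces}

After rescaling, we assume from now on that
\[
H^2+\kappa=1 .
\]
Then $R=\pi/2$, and for $n=3$ condition \eqref{range} says $|H|\le2$. Put
\[
\sigma=\Ric_M(\nu,\nu)-n\kappa,\qquad q=\sigma+|\Phi|^2,
\qquad\text{so that}\qquad V=n+q .
\]
Summing \eqref{amb}, with $v=\nu$, over the pairs in an orthonormal basis of $T\Sigma$ gives $\sigma\ge0$.

In Sections 2--4 we fix $p$ with $d(p,\partial\Sigma)\ge\pi/2$, and we write $r=d(p,\cdot)$ and $B=\{r<\pi/2\}$. The ball $B$ lies in the interior of $\Sigma$, its closure is compact, and $\cos r\in H^1_0(B)$. To prove Theorem~\ref{eig}, it suffices to show that $\lambda_1(B)\ge0$ forces $q=0$ on $B$ and $B$ to be a unit hemisphere, since in that case $\lambda_1(B)=0$.

Case (a) of the next lemma is essentially S.-Y.~Cheng's comparison theorem \cite{SC}.

\begin{lem}\label{ray}
Suppose that $\lambda_1(B)\ge0$ and that one of the following holds on $B$:
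\begin{enumerate}
\item[(a)] $\Ric_\Sigma\ge n-1$;
\item[(b)] $n=2$ and the Gauss curvature satisfies $K\ge1-q/2$.
\end{enumerate}
Then $q=0$ on $B$, and $B$ is isometric to the open unit hemisphere with pole $p$.
\end{lem}

\begin{proof}
Fix a unit vector $v\in T_p\Sigma$. Let $\ell=\ell(v)$ be the supremum of the times less than $\pi/2$ up to which the geodesic $\exp_p(rv)$ minimizes. Let $J(r)$ be the volume density in polar coordinates along this geodesic. Write $s=\sin r$ and $c=\cos r$.

In case (a), put $y=0$. In case (b), solve $j''=(q/2-1)j$ along the geodesic with $j(0)=0$ and $j'(0)=1$, and put $y=j'/j-\cot r$. Sturm comparison gives $j\ge s$ and $y\ge0$. Also $y\to0$ as $r\to0$, and
\[
y'=q/2-2y\cot r-y^2 .
\]
In both cases, Bishop or Sturm comparison gives $J'/J\le(n-1)(\cot r+y)$ on $(0,\ell)$.

Let $\psi=s-s^2$. Then $0\le\psi\le c^2/2$ and $\psi'-\psi\cot r+sc=0$. Put $G=sc+\psi y\ge0$. In case (b),
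\[
\frac{(JG)'}{J}\le G'+(\cot r+y)G
=2c^2-s^2+\tfrac12\psi q+y(\psi'-\psi\cot r+sc).
\]
In case (a), $(JG)'/J\le nc^2-s^2$. So in both cases $(JG)'\le(nc^2-s^2+\frac14qc^2)J$. Since $JG\ge0$ and $JG\to0$ as $r\to 0$,
\[
\int_0^\ell\bigl(s^2-(n+q)c^2\bigr)J\,dr\le-\frac34\int_0^\ell qc^2J\,dr .
\]
Integrating over $v$ gives $0\le\int_B(|\nabla c|^2-Vc^2)\le-\frac34\int_Bqc^2$. Hence $q=0$ on $B$, and (a) holds in either case.

An integration by parts now gives
\[
\int_0^\ell(s^2-nc^2)J\,dr
=-J(\ell)\sin\ell\cos\ell-\int_0^\ell sc\,\bigl((n-1)J\cot r-J'\bigr)\,dr .
\]
Both terms on the right are nonpositive, and the integral of the left side over $v$ is nonnegative. So for almost every $v$ we have $J=\sin^{n-1}r$ on $(0,\ell)$, and then $\ell=\pi/2$. Limits of minimizing geodesics are minimizing, so this holds for every $v$. Equality in the Riccati inequality for $\Delta r$ gives $\nabla^2r=\cot r\,(g-dr^2)$. Therefore $g=dr^2+\sin^2r\,g_{\mathbb S^{n-1}}$ on $B$.
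\end{proof}

\begin{proof}[Proof of Theorem~\ref{eig} for $n=2$]
For an orthonormal basis $e_1,e_2$ of $T\Sigma$,
\[
2\sec_M(e_1,e_2)+\Ric_M(\nu,\nu)=\Ric_M(e_1,e_1)+\Ric_M(e_2,e_2)\ge4\kappa .
\]
Thus $\sec_M(e_1,e_2)\ge\kappa-\sigma/2$. The Gauss equation gives
\[
K=\sec_M(e_1,e_2)+H^2-\tfrac12|\Phi|^2\ge1-q/2,
\]
and Lemma~\ref{ray}(b) applies.
\end{proof}

\section{A pointwise inequality in dimension three}

In this section $n=3$ and $|H|\le2$. We identify symmetric two-tensors with endomorphisms, and write $S_{NN}=S(N,N)$.

\subsection{The Gauss and Codazzi equations}

Let $N,e_1,e_2$ be an orthonormal basis of $T_x\Sigma$, and set
\[
\tau=\sec_M(N,e_1)+\sec_M(N,e_2)-2\kappa\ge0 .
\]
The Gauss equation reads $\Ric_\Sigma(N,N)=2\kappa+\tau+3HA_{NN}-|AN|^2$, that is,
\begin{equation}\label{gauss}
\Ric_\Sigma(N,N)=2+\tau+H\Phi_{NN}-|\Phi N|^2 .
\end{equation}
We also have
\begin{equation}\label{codazzi}
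|(\dv\Phi)(N)|^2\le2\sigma\tau .
\end{equation}
To see this, consider the symmetric form
\[
S(v,v')=\sum_{i=1}^2\ip{R_M(v,e_i)e_i}{v'}-2\kappa\ip v{v'}
\]
on the plane spanned by $\nu$ and $N$. It is positive semidefinite by \eqref{amb}, and $S(N,N)=\tau$. Since $H$ is constant, the Codazzi equation gives $|(\dv\Phi)(N)|=|\Ric_M(\nu,N)|=|S(\nu,N)|$. Finally, $2\sigma$ is the sum of the nonnegative numbers $\sec_M(\nu,e)+\sec_M(\nu,e')-2\kappa$ over the three pairs $\{e,e'\}\subset\{N,e_1,e_2\}$. One of these numbers is $S(\nu,\nu)$, so $S(\nu,\nu)\le2\sigma$. The Cauchy--Schwarz inequality for $S$ gives \eqref{codazzi}.

\subsection{Weight functions}

For $\rho\in(0,\pi/2]$ we now write $s=\sin\rho$, $c=\cos\rho$ and $\chi=\cot\rho$. Thus $\chi'=-s^{-2}=-(1+\chi^2)$. Define
\[
\beta=\frac{s^2}2\sum_{j\ge0}\frac{c^{2j}}{2j+3},\qquad
m=\beta\chi^2,\qquad a=\beta\chi,\qquad b=(\tfrac12-\beta)sc .
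\]
These functions are smooth on $(0,\pi/2]$. We have $mc=\frac12(\artanh c-c)$, so $(mc)'=-c^2/(2s)$. Equivalently,
\begin{equation}\label{ode}
m'=-(\tfrac12-\beta)\chi .
\end{equation}

\begin{lem}\label{weights}
We have $\frac{s^2}6\le\beta\le\frac16$, \ $0\le b\le3a$, \ $a^2\le\frac1{32}$ \ and \ $b^2\le\frac1{22}$.
\end{lem}

\begin{proof}
The series lies between $\frac13$ and $\frac13\sum c^{2j}=\frac1{3s^2}$. This gives the bounds on $\beta$, and then $0\le b\le sc/2\le3a$.

The function $a=m\tan\rho$ tends to $0$ at both ends of $(0,\pi/2)$. By \eqref{ode},
\[
a'=-\frac12+\frac{1+s^2}{sc}\,a .
\]
At a maximum point, therefore, $a=\dfrac{sc}{2(c^2+2s^2)}\le\dfrac1{4\sqrt2}$.

With $x=s^2$, we have $b^2\le x(1-x)(3-x)^2/36$. The four numbers $6x$, $4(1-x)$, $3-x$, $3-x$ have sum $10$, so their product is at most $(5/2)^4$. Hence $b^2\le625/13824<1/22$.
\end{proof}

\subsection{The inequality}

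Let $U$ be an open subset of the interior of $\Sigma$, and let $\rho:U\to(0,\pi/2]$ be locally Lipschitz. We regard $s,c,\chi,\beta,m,a,b$ as functions on $U$ by composing with $\rho$. Suppose that $f\in C^2(U)\cap W^{3,4}_{\rm loc}(U)$ solves
\begin{equation}\label{pde}
\Delta f=-3\chi|\nabla f| .
\end{equation}
Put
\[
P=|\nabla f|,\qquad Q=\chi P,\qquad D=Q-f,\qquad\theta=\tfrac7{16}.
\]
The functions $P,Q,D$ are locally Lipschitz, and $\Delta f=-3Q$. Define the vector fields
\begin{gather*}
Y=\nabla^2f(\nabla f)-(\Delta f)\nabla f,\qquad
Z_0=\tfrac12\chi^2Y-s^{-2}Q\nabla f,\qquad
Z_1=mf\,\Phi(\nabla f),\\
Z=Z_0+2(f+\theta D)\nabla f-HZ_1 .
\end{gather*}

\begin{prop}\label{key}
Let $\mathcal E=\frac12s^{-4}P^2(|\nabla\rho|^2-1)$. Almost everywhere on $U$,
\[
(1-\theta)\bigl(|\nabla f|^2-Vf^2\bigr)+\theta\bigl(|\nabla Q|^2-VQ^2\bigr)
\le\dv Z-\tfrac1{88}f^2|\Phi|^2+\mathcal E .
\]
\end{prop}

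\begin{proof}
Choose a measurable unit vector field $N$ with $\nabla f=-PN$. Almost everywhere on $\{P=0\}$ we have $\nabla^2f=0$ and $\nabla P=0$, so the formulas below hold there for any choice of $N$. We never differentiate $N$. Set
\[
E=\nabla^2f+Qg,\qquad T=\chi E,\qquad t=\ip{\nabla\rho}N,\qquad
w=s^{-2}P\,(N-\nabla\rho).
\]
The tensors $E$ and $T$ are trace-free. We have $\nabla P=-EN+QN$, and hence $\nabla Q=-TN+\chi^2PN-s^{-2}P\nabla\rho$. Adding $PN$ gives
\begin{equation}\label{gradD}
\nabla D=w-TN .
\end{equation}

\medskip\noindent\emph{Step 1: the divergence of $Z_0$.}
We have $Y=-P(EN+2QN)$. By Bochner's formula,
\[
\dv Y=|\nabla^2f|^2-(\Delta f)^2+\Ric_\Sigma(\nabla f,\nabla f)
=|E|^2-6Q^2+P^2\Ric_\Sigma(N,N).
\]
Also $\dv(P\nabla f)=PE_{NN}-4PQ$ and $(s^{-2}\chi)'=-s^{-2}(1+3\chi^2)$. Therefore
\begin{align*}
\dv(\tfrac12\chi^2Y)&=\tfrac12|T|^2-3\chi^2Q^2+\tfrac12Q^2\Ric_\Sigma(N,N)
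+s^{-2}\bigl(P\,T(N,\nabla\rho)+2Q^2t\bigr),\\
\dv(s^{-2}Q\nabla f)&=s^{-2}\bigl(P\,T_{NN}-4Q^2+(P^2+3Q^2)t\bigr).
\end{align*}
Subtract, and use the identities
\[
P^2+Q^2=s^{-2}P^2,\qquad (4s^{-2}-3\chi^2)Q^2=s^{-4}P^2+2Q^2-P^2 .
\]
The result is
\[
\dv Z_0=\tfrac12|T|^2-\ip{TN}w+s^{-4}P^2(1-t)+2Q^2-P^2+\tfrac12Q^2\Ric_\Sigma(N,N).
\]
Now $s^{-4}P^2(1-t)=\frac12|w|^2-\mathcal E$. Completing the square with \eqref{gradD} gives
\begin{equation}\label{Z0}
\dv Z_0=3Q^2-P^2+\tfrac12\bigl(|T|^2-|TN|^2\bigr)+\tfrac12|\nabla D|^2
+\tfrac12Q^2\bigl(\Ric_\Sigma(N,N)-2\bigr)-\mathcal E .
\end{equation}

\medskip\noindent\emph{Step 2: the divergence of $Z_1$.}
By \eqref{ode} and $\tr\Phi=0$,
\[
\dv Z_1=\beta Q^2\Phi_{NN}+af\ip\Phi T-afQ(\dv\Phi)(N)
+(\tfrac12-\beta)\chi fP\,\Phi(N,\nabla\rho).
\]
Since $P\nabla\rho=PN-s^2w$ and $fQ=Q^2-DQ$, the last term equals
\[
(\tfrac12-\beta)(Q^2-DQ)\Phi_{NN}-bf\ip{\Phi N}w .
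\]
Hence
\begin{equation}\label{Z1}
\dv Z_1=\tfrac12Q^2\Phi_{NN}-(\tfrac12-\beta)DQ\Phi_{NN}
+f\bigl(a\ip\Phi T-b\ip{\Phi N}w\bigr)-afQ(\dv\Phi)(N).
\end{equation}

\medskip\noindent\emph{Step 3: an exact identity.}
From $\Delta f=-3Q$ and $D=Q-f$ we get
\begin{align*}
|\nabla f|^2-3f^2&=3Q^2-P^2-3D^2+2\dv(f\nabla f),\\
|\nabla Q|^2-3Q^2&=3Q^2-P^2+|\nabla D|^2+2\dv(Q\nabla f).
\end{align*}
Add these with weights $1-\theta$ and $\theta$. Eliminate $3Q^2-P^2$ by \eqref{Z0} and insert \eqref{gauss}. Then eliminate the linear term $\frac12HQ^2\Phi_{NN}$ by \eqref{Z1}. Since $V=3+\sigma+|\Phi|^2$ and $w=TN+\nabla D$, we obtain
\begin{equation}\label{identity}
(1-\theta)\bigl(|\nabla f|^2-Vf^2\bigr)+\theta\bigl(|\nabla Q|^2-VQ^2\bigr)
=\dv Z-G_1-G_2-G_3+\mathcal E,
\end{equation}
where
\begin{align*}
G_1&=3(1-\theta)D^2+H(\tfrac12-\beta)DQ\Phi_{NN}
+Q^2\bigl(\theta|\Phi|^2-\tfrac12|\Phi N|^2\bigr),\\
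G_2&=\tfrac12\bigl(|T|^2-|TN|^2\bigr)+(\tfrac12-\theta)|\nabla D|^2+(1-\theta)f^2|\Phi|^2\\
&\qquad-Hf\bigl(a\ip\Phi T-b\ip{\Phi N}{TN}-b\ip{\Phi N}{\nabla D}\bigr),\\
G_3&=\sigma\bigl((1-\theta)f^2+\theta Q^2\bigr)+\tfrac12\tau Q^2+HafQ(\dv\Phi)(N).
\end{align*}

\medskip\noindent\emph{Step 4: positivity.}
The space of trace-free symmetric tensors is the orthogonal sum of
\[
\{S:SN=0\},\qquad\{N\otimes v+v\otimes N:v\perp N\},\qquad
\R\,(N\otimes N-\tfrac13g).
\]
Label these summands by $k=0,\frac12,\frac23$ respectively, and write $S_k$ for the components of $S$. Then
\[
\ip{SN}{S'N}=\sum_kk\,\ip{S_k}{S'_k}.
\]
In particular $\Phi_{NN}^2\le|\Phi N|^2\le\frac23|\Phi|^2$.

\smallskip\noindent\emph{The term $G_1$.}
We have $|H|(\frac12-\beta)\le1$ and $\theta|\Phi|^2-\frac12|\Phi N|^2\ge\frac5{32}\Phi_{NN}^2$. Thus
\[
G_1\ge\tfrac{27}{16}D^2-|D|\,|Q\Phi_{NN}|+\tfrac5{32}(Q\Phi_{NN})^2\ge0,
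\]
because $4\cdot\frac{27}{16}\cdot\frac5{32}=\frac{135}{128}>1$.

\smallskip\noindent\emph{The term $G_2$.}
In components,
\begin{align*}
G_2={}&\tfrac9{16}f^2|\Phi|^2
+\sum_k\Bigl(\tfrac{1-k}2|T_k|^2-Hf(a-kb)\ip{\Phi_k}{T_k}\Bigr)\\
&+\tfrac1{16}|\nabla D|^2+Hfb\ip{\Phi N}{\nabla D}.
\end{align*}
Completing the squares in $T_k$ and $\nabla D$ gives
\[
G_2\ge f^2\sum_k\bigl(\tfrac9{16}-H^2\mu_k\bigr)|\Phi_k|^2,
\qquad\mu_k=\frac{(a-kb)^2}{2(1-k)}+4kb^2 .
\]
We bound $\mu_k$ by Lemma~\ref{weights}. If $a\ge kb$, then $(a-kb)^2\le a^2-k^2b^2$. For $k=0,\frac12,\frac23$ this bounds $\mu_k$ by
\[
\tfrac12a^2,\qquad a^2+\tfrac74b^2,\qquad\tfrac32a^2+2b^2
\]
respectively, and each of these is at most $\frac3{64}+\frac1{11}$. If $a<kb$, then $0<kb-a\le b/3$, so
\[
\mu_k\le\tfrac16b^2+\tfrac83b^2\le\tfrac{17}{132}<\tfrac3{64}+\tfrac1{11}.
\]
Since $H^2\le4$, it follows that
\[
G_2\ge\bigl(\tfrac9{16}-\tfrac3{16}-\tfrac4{11}\bigr)f^2|\Phi|^2=\tfrac1{88}f^2|\Phi|^2 .
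\]

\smallskip\noindent\emph{The term $G_3$.}
By \eqref{codazzi} and Lemma~\ref{weights},
\[
|HafQ(\dv\Phi)(N)|\le2a|f|Q\sqrt{2\sigma\tau}
\le\tfrac12\tau Q^2+4a^2\sigma f^2\le\tfrac12\tau Q^2+\tfrac18\sigma f^2 .
\]
So $G_3\ge0$. The proposition now follows from \eqref{identity}.
\end{proof}

\section{Proof of Theorem~\ref{eig} for $n=3$}

Assume $\lambda_1(B)\ge0$. We show that $\Phi=0$ on $B$. Then \eqref{gauss} gives $\Ric_\Sigma\ge2$ on $B$, and Lemma~\ref{ray}(a) finishes the proof.

Let $u$ be a first Dirichlet eigenfunction of $-\Delta-V$ on $B$, chosen positive. It is smooth in $B$, and $-\Delta u\ge Vu$. For every locally Lipschitz $\eta$ we have, almost everywhere,
\begin{equation}\label{picone}
\dv(\eta^2\nabla\log u)
=|\nabla\eta|^2+\eta^2\frac{\Delta u}u-|\nabla\eta-\eta\nabla\log u|^2
\le|\nabla\eta|^2-V\eta^2 .
\end{equation}
Below, $\eps>0$ is small, and $C$ denotes constants independent of $\eps$.

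\medskip\noindent\emph{Step 1: the domain and the function $\rho$.}
Choose a connected open set $\Omega$ with smooth boundary such that $\{r\le\pi/2-\eps\}\subset\Omega\Subset B$. Put $U=\Omega\setminus\{r\le\eps\}$. Its boundary consists of $\partial\Omega$ and the smooth geodesic sphere $S_\eps=\{r=\eps\}$.

Let $\zeta(r)$ equal $0$ for $r\le\frac12$, $2r-1$ for $\frac12\le r\le1$, and $1$ for $r\ge1$. Define
\[
\rho=\min\Bigl\{\frac\pi2,\ r-\frac\eps2+2\eps\,\zeta(r)\Bigr\}\qquad\text{on }\overline U .
\]
This function is Lipschitz and takes values in $[\eps/2,\pi/2]$. It equals $\eps/2$ on $S_\eps$ and $\pi/2$ near $\partial\Omega$. Almost everywhere, $|\nabla\rho|\le1+4\eps$ on the fixed compact set $\mathcal A=\{\frac12\le r\le1\}$, and $|\nabla\rho|\le1$ off $\mathcal A$.

\medskip\noindent\emph{Step 2: the function $f$.}
We claim that \eqref{pde} has a solution $f\in C^2(\overline U)\cap W^{3,4}(U)$ with
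\[
f=1\text{ on }S_\eps,\qquad f=0\text{ on }\partial\Omega,\qquad0\le f\le1 .
\]
We use standard linear elliptic theory \cite[Chapters 6, 8 and 9]{GT}. For $v\in C^1(\overline U)$, let $\mathcal Fv\in W^{2,4}(U)$ solve $\Delta(\mathcal Fv)=-3\chi|\nabla v|$ with these boundary values. Since $W^{2,4}(U)\subset C^{1,1/4}(\overline U)$, the map $\mathcal F$ is continuous and compact on $C^1(\overline U)$.

Suppose $v=\alpha\mathcal Fv$ with $\alpha\in[0,1]$. Then $\Delta v=-3\alpha\chi|\nabla v|$. This can be read as a linear equation with bounded drift and no zeroth-order term, so $0\le v\le1$ by the maximum principle. The $W^{2,4}$ estimate and interpolation give
\[
\|v\|_{W^{2,4}}\le C_\eps\bigl(1+\|\nabla v\|_{L^4}\bigr)
\le C'_\eps+\tfrac12\|v\|_{W^{2,4}} .
\]
So all such $v$ lie in a bounded subset of $C^1(\overline U)$, and the Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a fixed point $f$ of $\mathcal F$.

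The right side of \eqref{pde} is H\"older continuous, so $f\in C^{2,1/4}(\overline U)$. The right side is then Lipschitz, so $f\in W^{3,4}(U)$. This proves the claim.

\medskip\noindent\emph{Step 3: estimates independent of $\eps$.}
On each compact subset of $B\setminus\{p\}$, the coefficient $\chi$ is bounded uniformly for small $\eps$. Since $0\le f\le1$, interior $W^{2,4}$ estimates give $P\le C$ on $\mathcal A$. As $\mathcal E\le0$ off $\mathcal A$, we get
\begin{equation}\label{error}
\int_U\mathcal E\le C\eps .
\end{equation}

Next fix $r_0\in(0,\frac12)$, smaller than the injectivity radius at $p$, such that $\Delta r\le3\cot r$ for $0<r\le r_0$. This is possible because $\Delta r=2/r+O(r)$. On $\{\eps\le r\le r_0\}$ we have $\chi\ge\cot r$. There, $v=1-r/r_0$ satisfies $\Delta v+3\chi|\nabla v|\ge0$, and so
\[
\Delta(v-f)\ge-3\chi|\nabla(v-f)| .
\]
Since $v\le f$ on both boundary spheres, the maximum principle gives $v\le f$. In particular $f\ge\frac12$ on $\{r=r_0/2\}$.

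The set $B\setminus\{p\}$ is connected. By Harnack's inequality for equations with bounded drift, each compact $\mathcal K\subset B\setminus\{p\}$ therefore has a constant $\delta_{\mathcal K}>0$ such that
\begin{equation}\label{lower}
f\ge\delta_{\mathcal K}\quad\text{on }\mathcal K\text{, for all sufficiently small }\eps .
\end{equation}

\medskip\noindent\emph{Step 4: integration.}
Let
\[
X=Z-\bigl((1-\theta)f^2+\theta Q^2\bigr)\nabla\log u .
\]
This vector field is continuous on $\overline U$ and belongs to $W^{1,4}(U)$. Proposition~\ref{key}, together with \eqref{picone} for $\eta=f$ and $\eta=Q$, gives
\[
\tfrac1{88}f^2|\Phi|^2\le\dv X+\mathcal E .
\]
On $\partial\Omega$ we have $f=\chi=Q=0$, so $X=0$ there. The divergence theorem and \eqref{error} give
\begin{equation}\label{integrated}
\frac1{88}\int_Uf^2|\Phi|^2\le-\int_{S_\eps}\ip X{\nabla r}+C\eps .
\end{equation}

On $S_\eps$ the function $f$ equals its maximum value $1$. Hence, on $S_\eps$,
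\[
\nabla f=-P\nabla r,\qquad\Delta f-\nabla^2f(\nabla r,\nabla r)=-P\Delta r .
\]
It follows that $\ip Y{\nabla r}=-P^2\Delta r$. Since $\rho=\eps/2$ on $S_\eps$,
\[
\ip{Z_0}{\nabla r}=Q^2\Bigl(\frac1{sc}-\frac{\Delta r}2\Bigr)
=Q^2\Bigl(\frac2{\sin\eps}-\frac1\eps+O(\eps)\Bigr)\ge\frac{Q^2}{2\eps}.
\]
On $S_\eps$ we also have $P\le Q$ and $mP=aQ\le Q$, while $\Phi$ and $\nabla\log u$ are bounded near $p$. So $|X-Z_0|\le C(1+Q^2)$ there. For small $\eps$ we conclude that
\[
\ip X{\nabla r}\ge\frac{Q^2}{2\eps}-C(1+Q^2)\ge-C\qquad\text{on }S_\eps .
\]

The area of $S_\eps$ is $O(\eps^2)$. Thus \eqref{lower} and \eqref{integrated} give
\[
\delta_{\mathcal K}^2\int_{\mathcal K}|\Phi|^2\le C\eps
\]
for each compact $\mathcal K\subset B\setminus\{p\}$ and all small $\eps$. Letting $\eps\to0$ shows that $\Phi=0$ on $B$. This completes the proof of Theorem~\ref{eig}. \qed

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{index}}

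We keep the normalization $H^2+\kappa=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Sigma$ is stable and $d(p,\partial\Sigma)\ge\pi/2$. Then $\lambda_1(B)\ge0$. By Theorem~\ref{eig}, $B$ is an open unit hemisphere on which $\Phi=0$, $\sigma=0$ and $V=n$.

Let $\eta$ equal $\cos r$ on $B$ and $0$ elsewhere. Then $\eta$ is an admissible test function and $I(\eta)=0$. Since $I\ge0$, the function $\eta$ is a weak solution of $\Delta\eta+V\eta=0$ on the whole interior of $\Sigma$. The interior is connected and $\eta\ge0$, so the strong maximum principle gives $\eta>0$ there. Hence the interior of $\Sigma$ is $B$.

Now $\Sigma$ is the metric completion of its interior. So it is a closed unit hemisphere, and $d(p,\partial\Sigma)=\pi/2$. This proves both the inequality and the equality statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{index}]
Since $V>0$, we have $k\ge1$. Suppose $\diam\Sigma>k\pi$. Along a minimizing geodesic we can then find the centres of $k+1$ disjoint balls of some radius $R'>\pi/2$. By Theorem~\ref{eig} and strict domain monotonicity, each of these balls has $\lambda_1<0$. So the index is at least $k+1$, a contradiction.

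Now let $k=1$ and $\diam\Sigma=\pi$. There are two disjoint open balls $B_1,B_2$ of radius $\pi/2$. Let $u_1,u_2$ be their positive first Dirichlet eigenfunctions, extended by zero. Choose $\alpha>0$ so that $v=u_1-\alpha u_2$ is orthogonal to the first eigenfunction of $-\Delta-V$ on $\Sigma$. Since the index is one,
\[
0\le I(v)=\lambda_1(B_1)\int u_1^2+\alpha^2\lambda_1(B_2)\int u_2^2 .
\]
By Theorem~\ref{eig}, both eigenvalues vanish, and both balls are totally umbilic with curvature $1$. Moreover $I(v)=0$, so $\Delta v+Vv=0$ on $\Sigma$. By unique continuation, $B_1\cup B_2$ is dense. Thus $\Sigma$ is totally umbilic and has constant curvature $1$. Its diameter is $\pi$, so it is the unit sphere.
\end{proof}

\end{document}
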